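\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\OO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CL}{\mathcal L}
\newcommand{\CV}{\mathcal V}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\ee}{\mathbf e}
\newcommand{\ff}{\mathbf f}
\newcommand{\red}{\mathrm{red}}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
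\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{An $\sltwo$-action on the cohomology of unitary Shimura varieties,
and Helm's injectivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For certain pairs of unitary groups that agree at the finite places, Helm
defined a Gysin map between the \'etale cohomology groups of their Shimura
varieties in characteristic $p$. His main theorem states that this map is
injective.

We give a short proof of this theorem, for arbitrary coefficients and with no
properness hypothesis. Division by $\alpha_p$ defines correspondences between
Shimura varieties of adjacent signatures, and we show that these satisfy the
relations of $\sltwo$. Up to an automorphism of its source, Helm's map is a
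power of the lowering operator.

\medskip\noindent
2020 MSC Classification: 11G18, 14G35

\section{Introduction}

Inner forms of a group are expected to share much of their automorphic
spectrum, and one would like to see this in the geometry of their Shimura
varieties. Serre \cite{Se} and Ribet \cite{Ri} found the first results of this
kind, for forms of $\GL_2$. Helm \cite{He} treated unitary groups of any rank.

Let $X$ be the fiber of a unitary Shimura variety at a suitable prime $p$ of
good reduction. Suppose that its signatures at two real places, consecutive
under Frobenius, are $(a,n-a)$ and $(b,n-b)$, with $a\le b$. Let $X'$ be the
variety obtained by changing $a,b$ to $a-i,b+i$. A moduli space of isogenies
defines a map
\[
H^j(X',\CL)\longrightarrow H^{j+2r}(X,\CL(r)),\qquad r=i(b-a+i),
\]
and \cite[Theorem 5.3]{He} says that it is injective. The argument given there
resolves the singularities of a degeneracy locus in $X$, studies the resolution
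through a local model, and relates it to $X'$ by purely inseparable maps. It
then combines a weight argument for the Leray spectral sequence with the
Thom--Porteous formula. One of its steps, a self-intersection formula, is
stated in too great a generality; see Remark~\ref{rem:gap}.

Correspondences of this type were taken up in \cite{HTX}. Xiao and Zhu
\cite{XZ} placed them in a general theory, based on the geometric Satake
equivalence in mixed characteristic and on stacks of local shtukas. This theory
has been extended to nontrivial coefficients \cite{Yu} and to motives
\cite{vdH}, and van Hoften and Sempliner \cite{vHS} have given a version using
Igusa stacks and the spectral action. In these works, morphisms between
representations of the dual group induce maps on cohomology. Since
$\wedge^{a-i}\otimes\wedge^{b+i}$ is a summand of $\wedge^a\otimes\wedge^b$ as
a representation of $\GL_n$, they lead to injections of the same shape as
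Helm's.

Here we prove Helm's theorem (Theorem~\ref{thm:main}) without any of this
machinery. We fix $a+b$ and consider all the varieties $X_m$, $m=b-a$, at once.
Division by a copy of $\alpha_p$ gives a smooth correspondence between $X_m$
and $X_{m+2}$, and hence a raising operator $\ee$ and a lowering operator
$\ff$. We show that
\[
\ee\ff-\ff\ee=(-1)^{m-1}p^{n-1}\,m\qquad\text{on } H^*(X_m,\CL).
\]
The two composites agree away from the diagonal because two distinct lines span
a plane. The constant is a sum of $m$ equal terms, computed on a projective
bundle. The theorem follows because, in a finite-dimensional representation of
$\sltwo$, the lowering operator is injective in positive weights.

This way of proving a commutation relation is due to Ginzburg
\cite[Chapter 4]{CG} and Nakajima \cite{Na1}. The closest model is Nakajima's
action on moduli spaces of sheaves on a K3 surface \cite{Na2}. From the
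viewpoint of \cite{XZ}, our action is the one predicted by skew Howe duality;
compare \cite{CKL}. Describing $\alpha_p$-isogenies by Lie algebras is
classical (see \cite{LO}). The correspondences themselves are Helm's, and
Section~\ref{sec:chern} is a version of the case $i=1$ of his Chern class
calculation. No result of \cite{He} is used.

\section{Definitions and notation}\label{sec:basic}

Let $F=EF^+$, with $F^+$ totally real and $E\subset\CC$ imaginary quadratic. We
identify each real place $\tau$ of $F^+$ with the $E$-linear embedding
$F\to\CC$ extending it, and write $\bar\tau$ for the conjugate embedding. Let
$\CV$ be an $n$-dimensional $F$-vector space with a nondegenerate alternating
$\QQ$-valued pairing for which $\alpha\in F$ is adjoint to $\bar\alpha$. Write
$(r_\tau,n-r_\tau)$ for its signatures and $G$ for its group of $F$-linear
similitudes. Choose an $\widehat\OO_F$-lattice $T\subset\CV\otimes\Af$ on which
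the pairing is integral, and a compact open subgroup $U\subset G(\Af)$
preserving $T$.

Let $p$ be split in $E$ and unramified in $F$. We assume that $T_p$ is
self-dual, and that $U=U_pU^p$ with $U_p$ the stabilizer of $T_p$. We take
$U^p$ neat. (This loses nothing: the map under study commutes with pullback to
a finer level, which is injective.)

Put $k=\overline{\mathbb F}_p$ and embed $W(k)$ in $\CC$. The embeddings
$\tau,\bar\tau$ then become the homomorphisms $\OO_F\to W(k)$, and a subscript
$\tau$ on a module denotes the summand on which $\OO_F$ acts through $\tau$.
The Frobenius $\sigma$ permutes the $\tau$. As in \cite{He}, we fix $\tau_0$
such that
\[
\tau_1:=\sigma^{-1}\tau_0\neq\tau_0 .
\]

For $m\equiv r_{\tau_0}+r_{\tau_1}\pmod 2$, define $a$ and $b$ by
$a+b=r_{\tau_0}+r_{\tau_1}$ and $b-a=m$. Let $X_m$ be the moduli space over $k$
of triples $x=(A,\lambda,\rho)$ such that:
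\begin{enumerate}
\item $A$ is an abelian scheme of dimension $n[F^+:\QQ]$ with an
$\OO_F$-action;
\item $\lambda$ is a prime-to-$p$ polarization whose Rosati involution is
conjugation on $\OO_F$;
\item $\rho$ is a $U^p$-orbit of isomorphisms from $T^{(p)}$ to the
prime-to-$p$ Tate module of $A$, respecting the $\OO_F$-actions and, up to a
unit, the pairings;
\item $\Lie(A)_\tau$ has rank $a$ for $\tau=\tau_1$, rank $b$ for
$\tau=\tau_0$, and rank $r_\tau$ otherwise, and the ranks at $\tau$ and
$\bar\tau$ add up to $n$.
\end{enumerate}
The scheme $X_m$ is empty unless $0\le a,b\le n$. It is smooth and
quasi-projective \cite[\S5]{Ko}, of pure dimension
\begin{equation}\label{eq:dim}
N_m=a(n-a)+b(n-b)+\sum_{\tau\ne\tau_0,\tau_1}r_\tau(n-r_\tau)
=\text{constant}-\tfrac12m^2 .
\end{equation}
The geometric special fibers of the varieties $X_U$ and $X_{U'}$ of \cite{He}
are $X_m$ and $X_{m+2i}$, where $m=r_{\tau_0}-r_{\tau_1}$ is assumed
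nonnegative.

All the $\tau$ induce the same prime $\pp$ of $E$ over $p$. Put
$\CG=A[\pp^\infty]$, so that $\lambda$ identifies $A[p^\infty]$ with
$\CG\times\CG^\vee$. We let $\OO_F$ act on duals by functoriality. Then
$\Lie(\CG)_\tau=\Lie(A)_\tau$ and
$\Lie(\CG^\vee)_\tau\cong\Lie(A)_{\bar\tau}$. We abbreviate
\[
\CE_1=\Lie(\CG)_{\tau_1},\qquad \CE_0=\Lie(\CG)_{\tau_0}.
\]

Suppose we are given an $\OO_F$-linear quasi-isogeny $\varphi:\CG\to\CG'$ and a
number $\mu\in p^{\mathbb Z}$. The quasi-isogeny
$\varphi\times\mu(\varphi^\vee)^{-1}$ of $A[p^\infty]$ comes from a unique
$p$-power quasi-isogeny $g:A\to A'$. Define $\lambda'$ and $\rho'$ by
$g^\vee\lambda'g=\mu\lambda$ and $\rho'=g\rho$. Then $\lambda'$ is an
isomorphism on $p$-divisible groups, so $(A',\lambda',\rho')$ satisfies
conditions 1--3. We call it the \emph{modification} of $x$ along $\varphi$ with
multiplier $\mu$. Modifications can be composed and inverted. In particular,
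$\varphi=\mathrm{id}$ and $\mu=p$ define an automorphism $\theta$ of each
$X_m$. Unless we say otherwise, $\mu=1$.

Finally, fix $\ell\ne p$ and a continuous finite-dimensional
$\Ql$-representation $\xi$ of $G(\Af^p)$, for instance an algebraic
representation of $G(\QQ_\ell)$. The isomorphisms in the orbit $\rho$ form a
$U^p$-torsor over $X_m$, and $\xi$ turns this torsor into a lisse sheaf $\CL$.
A modification identifies the torsors at its two ends, and hence the pullbacks
of $\CL$. These identifications are compatible with composition.

\section{Special subgroups and correspondences}\label{sec:geometry}

\begin{definition}
A group scheme $K$ with $\OO_F$-action over a $k$-scheme is \emph{special of
rank $i$} if it is Zariski locally isomorphic to $\alpha_p^i$, with $\OO_F$
acting by the scalars $\tau_1:\OO_F\to k=\End(\alpha_p)$.
\end{definition}

Such a $K$ is the kernel of Frobenius on the vector group $\kk=\Lie K$. Since
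$\alpha_p$ is self-dual, compatibly with scalars, the Cartier dual $K^\vee$ is
special with Lie algebra $\kk^\vee$.

By the theory of groups of height one \cite[VII$_{\rm A}$, \S7]{SGA3}, the map
$K\mapsto\Lie K$ is a bijection from the subgroups of an abelian scheme $A$
that are locally isomorphic to $\alpha_p^i$ to the rank $i$ subbundles of
$\Lie A$ killed by the $p$-operation. We regard this operation as a linear map
$(\Lie A)^{(p)}\to\Lie A$; it is the differential of Verschiebung. It carries
$\CE_1^{(p)}$ to $\CE_0$, because $\sigma\tau_1=\tau_0$.

Let $Y_m^i$ be the moduli space of pairs $(x,K)$, where $x\in X_m$ and
$K\subset\CG$ is special of rank $i$. By the above, it is the zero scheme
\begin{equation}\label{eq:left}
Y_m^i=\{\kk^{(p)}\to\CE_0\text{ vanishes}\}\subset\Gr(i,\CE_1)
\end{equation}
in the Grassmann bundle of rank $i$ subbundles $\kk\subset\CE_1$. In particular
the projection $s:Y_m^i\to X_m$ is proper. Put $\CG'=\CG/K$, and write
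$\CE_1',\CE_0'$ for the corresponding summands of $\Lie\CG'$.

\begin{lemma}\label{lem:lie}
The map $\Lie(\CG)_\tau\to\Lie(\CG')_\tau$ is an isomorphism for
$\tau\neq\tau_0,\tau_1$, and there are exact sequences
\[
0\to\kk\to\CE_1\to\CE_1'\to0,\qquad
0\to\CE_0\to\CE_0'\to\kk^{(p)}\to0 .
\]
\end{lemma}

\begin{proof}
The kernel of $\Lie A\to\Lie(A/K)$ is $\kk$. To find the cokernel, view $\kk$
as a vector group and form the smooth group $Q=(A\times\kk)/K$. It is an
extension of $A/K$ by $\kk$, and also an extension of $\kk/K=\kk^{(p)}$ by $A$.
Thus $\Lie Q/(\Lie A+\kk)$ is both the cokernel we want and the cokernel of the
differential of Frobenius $\kk\to\kk^{(p)}$. That differential is zero, so the
cokernel is $\kk^{(p)}$. Finally, $\OO_F$ acts on $\kk$ through $\tau_1$ and on
$\kk^{(p)}$ through $\tau_0$.
\end{proof}

Modification along $\CG\to\CG'$ therefore defines a map $t:Y_m^i\to X_{m+2i}$.
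The dual isogeny $\CG'^\vee\to\CG^\vee$ has kernel $K^\vee$, and modifications
are invertible. So $Y_m^i$ equally classifies a point of $X_{m+2i}$ together
with a special subgroup $K^\vee\subset\CG'^\vee$ of rank $i$. This gives a
second description as a zero scheme, now over $X_{m+2i}$:
\begin{equation}\label{eq:right}
Y_m^i=\{(\kk^\vee)^{(p)}\to\Lie(\CG'^\vee)_{\tau_0}\text{ vanishes}\}
\subset\Gr\bigl(i,\Lie(\CG'^\vee)_{\tau_1}\bigr).
\end{equation}
In particular $t$ is proper.

\begin{proposition}\label{prop:smooth}
The scheme $Y_m^i$ is smooth of pure dimension
\[
N_m-i(m+i)=\tfrac12(N_m+N_{m+2i}).
\]
If $m\ge0$, the fibers of $t$ are nonempty and connected.
\end{proposition}

\begin{proof}
We show that the section in \eqref{eq:left} is transverse to zero at each
$k$-point of $Y_m^i$. Put $H=H^1_{\DR}(A)_{\tau_0}$, with Hodge subspace
$\omega=\CE_0^\vee$. Verschiebung maps $H^1_{\DR}(A)$ onto
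$\Lie(A^{(p)})^\vee$, so it induces a surjection $\beta:H\to(\kk^{(p)})^\vee$.
Our section is the transpose of $\beta|_\omega$.

In a deformation over $k[\varepsilon]/\varepsilon^2$, the data $H$, $\kk^{(p)}$
and $\beta$ are constant, because $H^1_{\DR}$ is a crystal and the Frobenius of
this ring factors through $k$. By Grothendieck--Messing theory \cite{Me},
deforming $x$ amounts to lifting the Hodge subspace of $H^1_{\DR}(A)_\tau$ for
each $\tau$; the polarization determines the lifts at the $\bar\tau$. We can
thus move $\omega$ in any direction $\eta\in\Hom(\omega,H/\omega)$. The
derivative of $\beta|_\omega$ in this direction is $\beta\eta$, and these maps
fill out $\Hom(\omega,(\kk^{(p)})^\vee)$ since $\beta$ is surjective. So
$Y_m^i$ is smooth of dimension $N_m+i(a-i)-ib=N_m-i(m+i)$. The second
expression follows from \eqref{eq:dim}.

By \eqref{eq:right}, a reduced fiber of $t$ is the Grassmannian of $i$-planes
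in the kernel of a $p$-linear map $k^{n-a+i}\to k^{n-b-i}$. This kernel has
dimension at least $m+2i$, which proves the last claim.
\end{proof}

To recognize special subgroups over $k$, let $D$ be the contravariant
Dieudonn\'e module of $\CG$. Recall \cite{Od} that
$D/pD=\bigoplus_\tau H^1_{\DR}(A)_\tau$, that $\Lie(\CG)^\vee=\Ver D/pD$, and
that $\Fr$ and $\Ver$ shift the index $\tau$ by $\sigma$ and $\sigma^{-1}$.

\begin{lemma}\label{lem:points}
Let $K\subset\CG$ be an $\OO_F$-stable subgroup of order $p^i$ over $k$, and
let $D'\subset D$ be the Dieudonn\'e module of $\CG/K$. Then $K$ is special if
and only if $D/D'$ is concentrated in the index $\tau_0$.
\end{lemma}

\begin{proof}
As $\sigma\tau_0\ne\tau_0$, both $\Fr$ and $\Ver$ vanish on a Dieudonn\'e
module concentrated in the index $\tau_0$. Either condition thus implies
$K\cong\alpha_p^i$. In that case $pD=\Ver\Fr D\subset\Ver D'$, so
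\[
(\Lie K)^\vee=\coker(\Ver D'/pD'\to\Ver D/pD)=\Ver D/\Ver D' .
\]
This is concentrated in the index $\tau_1$ exactly when $D/D'$ is concentrated
in the index $\tau_0$.
\end{proof}

We can now compare $Y_m^i$ with Helm's correspondence $\hat X$. The latter
classifies points $(A,\lambda,\rho)\in X_m$ and
$(B,\lambda',\rho')\in X_{m+2i}$, together with an $\OO_F$-linear isogeny
$g:A\to B$ of degree $p^{\dim A}$, subject to the following conditions. First,
$g^\vee\lambda'g=p\lambda$ and $\rho'=g\rho$. Second,
$g^*:H^1_{\DR}(B)_\tau\to H^1_{\DR}(A)_\tau$ is an isomorphism for
$\tau\ne\tau_0$ and has rank $n-i$ for $\tau=\tau_0$. Let $\hat\pi$ and
$\hat\pi'$ be the projections from $\hat X^{\red}$ to $X_m$ and $X_{m+2i}$.

\begin{lemma}\label{lem:compare}
There is an isomorphism $Y_m^i\cong\hat X^{\red}$ under which $\hat\pi=s$,
$\hat\pi'=\theta t$, and $g$ is the modification along $\CG\to\CG/K$ with
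multiplier $p$.
\end{lemma}

\begin{proof}
Since $pK=0$, this modification is an isogeny, of degree $p^{\dim A}$. By
Lemma~\ref{lem:points} it satisfies the rank conditions at every closed point,
and hence on the reduced scheme $Y_m^i$. We obtain a map
$Y_m^i\to\hat X^{\red}$. It is proper because $s$ is, and it is a monomorphism
because $K=\ker(g|_\CG)$. So it is a closed immersion, and it remains to see
that it is onto.

Given a $k$-point of $\hat X$, put $\varphi=g|_\CG$. The relation
$g^\vee\lambda'g=p\lambda$ forces $g$ to be $\varphi\times p(\varphi^\vee)^{-1}$
on $p$-divisible groups. Thus $g$ is the modification along $\varphi$ with
multiplier $p$, and $p$ kills $\ker\varphi$. The Dieudonn\'e module of
$\ker\varphi$ is therefore the cokernel of $g^*$ in
$\bigoplus_\tau H^1_{\DR}(A)_\tau$. By Lemma~\ref{lem:points}, $\ker\varphi$ is
special of rank $i$.
\end{proof}

\section{Cohomology}\label{sec:cohomology}

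For a proper map of smooth varieties, a lower star denotes the Gysin map in
\'etale cohomology. The following is \cite[Theorem 5.3]{He}.

\begin{theorem}\label{thm:main}
Let $m\geq 0$ and $i\ge0$, and put $r=i(m+i)$. For every $j$ and every $\xi$,
the map
\[
\hat\pi_*\hat\pi'^*:H^j(X_{m+2i},\CL)\longrightarrow H^{j+2r}(X_m,\CL(r))
\]
is injective.
\end{theorem}

In this section we reduce the theorem to the computation of one intersection
number. Since $k$ is algebraically closed, we omit Tate twists from now on. Put
$\HH_m=H^*(X_m,\CL)$; the sum $\HH=\bigoplus_m\HH_m$ is finite-dimensional. The
scheme $Y_m^i$ defines an operator
\[
\ff_i=s_*t^*:\HH_{m+2i}\to\HH_m,
\]
and Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:helm}
\hat\pi_*\hat\pi'^*=\ff_i\circ\theta^* .
\end{equation}
Using the schemes $Y^1_m$ in both directions, we define operators on $\HH$ by
\[
\ff=s_*t^*:\HH_{m+2}\to\HH_m,\qquad \ee=t_*s^*:\HH_m\to\HH_{m+2}.
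\]
A change of level away from $p$ alters $Y_m^i$ by base change, whether we use
$s$ or $t$. So all these operators commute with the prime-to-$p$ Hecke
operators.

To compose them we use the standard calculus of correspondences in
Borel--Moore homology $H_*$ with $\Ql$-coefficients (see \cite{La} and
\cite[Cycle]{SGA4h}, or \cite[\S\S2.6--2.7]{CG} for the topological version).
A \emph{correspondence} from $X_m$ to $X_{m'}$ will mean a scheme $C$ with
proper maps $u:C\to X_m$ and $v:C\to X_{m'}$ and an isomorphism
$u^*\CL\cong v^*\CL$. For us this isomorphism always comes from a modification.

By duality, a class $\gamma\in H_{2d}(C)$ is the same as a morphism
$Rv_*\Ql\to\Ql[2N_{m'}-2d]$. Tensoring it with $\CL$ defines an operator
\[
\Phi(\gamma):\HH_m\to\HH_{m'},\qquad z\mapsto v_*(u^*z\cap\gamma).
\]
If $C$ is smooth of pure dimension $d$, then $H_{2d}(C)=H^0(C)\cdot[C]$ and
$\Phi([C])=v_*u^*$. We need two rules.
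\begin{enumerate}
\item[(P)] If $w:C'\to C$ is a proper map of correspondences, then
$\Phi(w_*\gamma)=\Phi(\gamma)$.
\item[(C)] Let $C_1$ be a correspondence to $X_m$ and $C_2$ a correspondence
from $X_m$, smooth of pure dimensions $d_1$ and $d_2$. Put $d=d_1+d_2-N_m$.
Then $\Phi([C_2])\Phi([C_1])=\Phi(\gamma)$ for a class
$\gamma\in H_{2d}(C_1\times_{X_m}C_2)$ independent of $\CL$. On any open
subscheme that is smooth of pure dimension $d$, the class $\gamma$ restricts to
the fundamental class.
\end{enumerate}
Rule (P) is the projection formula. In (C), one obtains $\gamma$ by pulling
back the morphism attached to $[C_1]$ along $C_2\to X_m$, using proper base
change. The last assertion of (C) is the compatibility of fundamental classes
with transverse pullback. Neither rule requires $X_m$ to be proper.

\begin{proposition}\label{prop:commutator}
On $\HH_m$, the operator $\ee\ff-\ff\ee$ is multiplication by a locally
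constant function $\delta_m\in H^0(X_m,\Ql)$ that is independent of $\CL$.
\end{proposition}

\begin{proof}
Put $Y^-=Y^1_{m-2}$ and $Y^+=Y^1_m$. By (C) and
Proposition~\ref{prop:smooth}, we have $\ee\ff=\Phi(\gamma^-)$ and
$\ff\ee=\Phi(\gamma^+)$, where
\[
\gamma^\pm\in H_{2N_m}(C^\pm),\qquad C^\pm=Y^\pm\times_{X_{m\pm2}}Y^\pm .
\]
Let $Z$ classify a point $(x,K)$ of $Y^2_{m-2}$ together with two special
subgroups $K_1,K_2\subset K$ of rank one, that is, two lines
$\kk_1,\kk_2\subset\kk$. It is a $\PP^1\times\PP^1$-bundle over $Y^2_{m-2}$. By
Proposition~\ref{prop:smooth} and \eqref{eq:dim}, it is smooth of dimension
$\frac12(N_{m-2}+N_{m+2})+2=N_m$. On $Z$ we have a commutative square
\[
\begin{array}{ccc}
\CG&\longrightarrow&\CG/K_1\\
\downarrow&&\downarrow\\
\CG/K_2&\longrightarrow&\CG/K
\end{array}
\]
of isogenies whose kernels are special of rank one. The two arrows leaving
$\CG$ define a proper map $w^-:Z\to C^-$. The two arrows entering $\CG/K$
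define a proper map $w^+:Z\to C^+$. Since the square commutes, both maps induce
the same structure of correspondence on $Z$.

The map $w^-$ is an isomorphism over the complement of the diagonal
$Y^-\subset C^-$. Indeed, suppose that two line subbundles
$\kk_1,\kk_2\subset\CE_1$ over some base are killed by the $p$-operation and
are distinct in every fiber. Then $\kk_1\oplus\kk_2$ is the unique rank two
subbundle containing them, and it too is killed by the $p$-operation. Apply the
same argument to the subgroups $(K/K_1)^\vee$ and $(K/K_2)^\vee$ of
$(\CG/K)^\vee$, using \eqref{eq:right}. It shows that $w^+$ is an isomorphism
over the complement of the diagonal $Y^+\subset C^+$.

By (C), the class $\gamma^\pm-w^\pm_*[Z]$ now vanishes off the diagonal. By the
localization sequence, it comes from a class in $H_{2N_m}(Y^\pm)$. On the
diagonal the two maps to $X_m$ coincide, and the modification is the identity.
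By (P), this class therefore acts as does its pushforward $\delta^\pm[X_m]$ to
the identity correspondence, where $\delta^\pm\in H^0(X_m,\Ql)$. Hence
\[
\ee\ff=\Phi([Z])+\delta^-,\qquad \ff\ee=\Phi([Z])+\delta^+ ,
\]
and we take $\delta_m=\delta^--\delta^+$.
\end{proof}

Next we relate $\ff_i$ to the $i$th power of $\ff$.

\begin{lemma}\label{lem:power}
Let $m\ge0$. There is a locally constant function $\kappa$ on $X_{m+2i}$ such
that $\ff^i(z)=\ff_i(\kappa z)$ for all $z\in\HH_{m+2i}$.
\end{lemma}

\begin{proof}
We may assume $i\ge2$. By induction it suffices to prove the statement with
$\ff\ff_{i-1}$ in place of $\ff^i$. By (C) and Proposition~\ref{prop:smooth},
$\ff\ff_{i-1}=\Phi(\gamma)$, where
\[
\gamma\in H_{2d}(C),\qquad C=Y^1_m\times_{X_{m+2}}Y^{i-1}_{m+2},\qquad
d=\tfrac12(N_m+N_{m+2i}).
\]
The projective bundle $\PP(\kk)$ over $Y_m^i$ classifies special subgroups
$K_1\subset K$ of rank one. The chain $\CG\to\CG/K_1\to\CG/K$ defines a proper
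map of correspondences $\PP(\kk)\to C$. By Lemma~\ref{lem:points}, a composite
of isogenies over $k$ with special kernels has special kernel, so this map is
bijective on $k$-points. It is thus a universal homeomorphism, and induces an
isomorphism on $H_*$.

Lift $\gamma$ to $\PP(\kk)$ and push it forward to $Y_m^i$. As $Y_m^i$ is
smooth of dimension $d$, the result is $[Y_m^i]$ times a locally constant
function. This function has the form $t^*\kappa$, since $t$ is proper with
nonempty connected fibers. Now apply (P).
\end{proof}

\section{A Chern class computation}\label{sec:chern}

It remains to find $\delta_m$. All our indices $m$ have the same parity, so the
number
\[
\nu=(-1)^{m-1}p^{n-1}
\]
does not depend on $m$.

\begin{proposition}\label{prop:constant}
The function $\delta_m$ is the constant $\nu m$.
\end{proposition}

\begin{proof}
We may assume that $X_m$ is nonempty and that $\CL=\Ql$. Then
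$\delta_m=\ee\ff(1)-\ff\ee(1)$, where $1\in H^0(X_m)$. The class $\ee(1)$ has
degree $-2(m+1)$ and $\ff(1)$ has degree $2(m-1)$. Hence $\delta_0=0$.
Exchanging the roles of $\CG$ and $\CG^\vee$ replaces $m$ by $-m$ and
interchanges $\ee$ and $\ff$. So we may assume $m>0$. Then $\ee(1)=0$, and
\[
\delta_m=t_*s^*s_*1,\qquad\text{where }
X_{m-2}\xleftarrow{\ s\ }Y=Y^1_{m-2}\xrightarrow{\ t\ }X_m .
\]
Let $a$ and $b$ now denote the ranks of $\CE_1$ and $\CE_0$ on $X_{m-2}$. Thus
$a\ge1$ and $b-a=m-2$. Put $\zeta=c_1(\kk^\vee)$.

By \eqref{eq:left} and Proposition~\ref{prop:smooth}, $Y$ is cut out
transversely in $\PP(\CE_1)$ by a section of $\CE_0\otimes\OO(p)$. Its class is
therefore $\sum_jc_j(\CE_0)(p\zeta)^{b-j}$. The pushforward of $\zeta^{a-1+q}$
from $\PP(\CE_1)$ to $X_{m-2}$ is the degree $q$ term $c_q(-\CE_1)$ of
$c(\CE_1)^{-1}$, and is zero for $q<0$ \cite[\S\S3.1--3.2]{Fu}. Thus
\begin{equation}\label{eq:class}
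s_*1=\sum_{j=0}^{m-1}p^{\,b-j}\,c_j(\CE_0)\,c_{m-1-j}(-\CE_1).
\end{equation}

Pull this back to $Y$. Since $t_*s^*s_*1$ has degree zero, the projection
formula lets us work modulo the ideal generated by $t^*H^{>0}(X_m)$. The
bundles $\CE_1'$ and $\CE_0'$ come from $X_m$, so Lemma~\ref{lem:lie} gives
\[
c(\CE_1)^{-1}\equiv(1-\zeta)^{-1},\qquad c(\CE_0)\equiv(1-p\zeta)^{-1}.
\]
Each of the $m$ terms of \eqref{eq:class} is therefore congruent to
$p^b\zeta^{m-1}$, and
\[
\delta_m=m\,p^b\,t_*(\zeta^{m-1}).
\]

Finally, \eqref{eq:right} embeds $Y$ in a $\PP^{n-a}$-bundle over $X_m$, whose
hyperplane class restricts to $-\zeta$. There $Y$ is the zero scheme, of the
expected codimension, of a section of
$\Lie(\CG'^\vee)_{\tau_0}\otimes\OO(p)$. This bundle has rank $n-b-1$. On a
fiber $\PP^{n-a}$, its top Chern class is $p^{n-b-1}$ times the class of a
linear subspace of dimension $m-1$. So
$t_*\bigl((-\zeta)^{m-1}\bigr)=p^{n-b-1}$, and
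$\delta_m=(-1)^{m-1}p^{n-1}m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:commutator} and~\ref{prop:constant}, the operators
$\nu^{-1}\ee$ and $\ff$ make $\HH$ a finite-dimensional representation of
$\sltwo$ over $\Ql$, with $\HH_m$ as the space of weight $m$. Such a
representation is a sum of irreducible ones. In each of these, $\ff$ kills only
the lowest weight space, whose weight is at most zero. Hence
$\ff^i:\HH_{m+2i}\to\HH_m$ is injective for $m\ge0$.

By Lemma~\ref{lem:power}, $\ff^i=\ff_i\circ\kappa$. So multiplication by
$\kappa$ is injective on the finite-dimensional space $\HH_{m+2i}$, and hence
bijective. It follows that $\ff_i$ is injective. Since $\theta$ is an
automorphism, \eqref{eq:helm} completes the proof.
\end{proof}

\begin{remark}
The proof also gives a Hecke-stable complement to the image. For $m\ge0$ the
operator $\ee^i\ff^i$ is invertible on $\HH_{m+2i}$. So $\HH_m$ is the direct
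sum of the image of Helm's map and the kernel of $\ee^i$ on $\HH_m$.
\end{remark}

\begin{remark}\label{rem:gap}
Lemma 5.1 in the arXiv text of \cite{He} asserts that, for any proper map $\pi$
of smooth varieties, $\pi^*\pi_*$ is cup product with $\pi^*\pi_*1$. This holds
for closed immersions but not in general. For the blowup of a point on a
projective surface, $\pi^*\pi_*$ fixes $1$ and kills the exceptional class.

In our setting the lemma would make $\ee\ff$ act on $\HH_m$, for $m\ge2$, by
the scalar $\nu m$. But suppose that $X_{m+2}$ is nonempty and $\CL=\Ql$, and
apply $\ff$ to $1\in\HH_{m+2}$. The resulting class $z\in\HH_m$ is nonzero and
satisfies $\ee\ff z=\nu(2m+2)z$. The term missing from that lemma is $\ff\ee$,
and the commutation relation is what controls it.
\end{remark}

\section{Jacquet--Langlands transfer}\label{sec:JL}

We close with the application to characteristic zero, in which $p$ is allowed
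to vary. Fix distinct real places $\tau_0,\tau_1$ with
$r_{\tau_1}\le r_{\tau_0}$, and an integer $i$ with
$1\le i\le\min(r_{\tau_1},n-r_{\tau_0})$. Put $r=i(r_{\tau_0}-r_{\tau_1}+i)$.
By the classification of Hermitian forms, there is a space $\CV'$, isometric to
$\CV$ over $\Af$, whose signature is obtained by changing
$r_{\tau_1},r_{\tau_0}$ to $r_{\tau_1}-i,r_{\tau_0}+i$. Let $G'$ be its group
of similitudes, and identify $G'(\Af)$ with $G(\Af)$.

Take $\xi$ algebraic. Let $H^j(G,\xi)$ be the direct limit, over all levels, of
the degree $j$ cohomology of the complex Shimura varieties for $G$ with
coefficients in $\CL$. Define $H^j(G',\xi)$ in the same way.

We use two comparison results. First, the complex fiber of the moduli problem
of Section~\ref{sec:basic} is a finite union of copies of the Shimura variety
\cite[\S8]{Ko}. Second, the cohomology of $\CL$ on the geometric generic fiber
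is canonically that of its nearby cycles on the special fiber, even when the
variety is not proper \cite{LS}. At a prime of good reduction these nearby
cycles are $\CL$ itself.

\begin{theorem}\label{thm:JL}
Every irreducible $G(\Af)$-subquotient $\Pi$ of $H^j(G',\xi)$ is a subquotient
of $H^{j+2r}(G,\xi)$.
\end{theorem}

\begin{proof}
Choose a principal congruence subgroup $U$, of level at least $3$, with
$\Pi^U\ne0$. Some element of $\Gal(\overline\QQ/E)$ carries $\tau_1$ to
$\tau_0$. By Chebotarev's theorem, infinitely many primes $p\neq\ell$ therefore
satisfy the hypotheses of Section~\ref{sec:basic}, with $\sigma\tau_1=\tau_0$
for a suitable embedding $W(k)\to\CC$. For each such $p$,
Theorem~\ref{thm:main} and the comparison results show that $\Pi^U$ is a
subquotient of $H^{j+2r}(G,\xi)^U$ over the prime-to-$p$ Hecke algebra.

Let $\Pi_1,\dots,\Pi_e$ be the irreducible subquotients of $H^{j+2r}(G,\xi)$
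with nonzero $U$-invariants. The spherical Hecke algebra at $p$ acts by scalars
on $\Pi^U$ and on each $\Pi_q^U$, so these modules remain simple over the
prime-to-$p$ Hecke algebra. Hence, for each of our primes $p$, some $\Pi_q$
agrees with $\Pi$ at every finite place other than $p$. The same $q$ must occur
for two different primes, and then $\Pi_q\cong\Pi$.
\end{proof}

By \cite{Fr}, an irreducible subquotient of $H^*(G,\xi)$ is the finite part of
an automorphic representation that is cohomological for $\xi$. So every
automorphic representation of $G'$ that contributes to $H^*(G',\xi)$ has a
cohomological transfer to $G$ with the same components at all finite places, as
in \cite[\S7]{He}.

\end{document}
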